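\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{corollary*}{Main Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cat}{^\smallfrown}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Power type $\xi$-AUS norms from Szlenk ranks]{Power type $\xi$-asymptotically uniformly smooth norms from Szlenk ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Causey's theorem that the $\xi$-Szlenk power type of an operator determines the best power type of a $\xi$-asymptotically uniformly smooth renorming. The new norm is a weighted supremum over the dual ball, and the weight is given explicitly by Szlenk ranks. The argument covers all ordinals and all operators between real or complex Banach spaces. For $\xi=0$ it proves the power type renorming theorem of Godefroy, Kalton, and Lancien.
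\end{abstract}

\maketitle

\section{Introduction}

The Szlenk index governs the asymptotically uniformly smooth renormings of a Banach space. By a theorem of Knaust, Odell, and Schlumprecht \cite{KOS}, from which Raja \cite{Raja} removed the assumption of separability, such a renorming exists precisely when the index is at most $\omega$. Godefroy, Kalton, and Lancien \cite{GKL} showed how to read the best power type of the modulus from the growth of the $\ee$-Szlenk indices. Lancien, Proch\'azka, and Raja \cite{LPR} obtained a transfinite renorming theorem for separable spaces. Causey and Dilworth \cite{CD} then introduced $\xi$-asymptotically uniformly smooth ($\xi$-AUS) operators and the dual notion of $w^*$-$\xi$-asymptotic uniform convexity ($w^*$-$\xi$-AUC). They proved that $A:X\to Y$ can be made $\xi$-AUS by renorming exactly when $Sz(A)\leqslant\omega^{\xi+1}$.

For such an operator, let $Sz_\xi(A,\ee)$ be the least $n\in\nn$ with $s_\ee^{\omega^\xi n}(A^*B_{Y^*})=\varnothing$, and put
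$$\pp_\xi(A)=\limsup_{\ee\to0^+}\frac{\log Sz_\xi(A,\ee)}{|\log\ee|}.$$
Our purpose is to give a short proof of the following theorem of Causey \cite{C}. The definitions are recalled in Section 2, and a prime marks the conjugate exponent.

\begin{theorem*}
Suppose that $\xi$ is an ordinal and that the operator $A:X\to Y$ has $Sz(A)=\omega^{\xi+1}$.
\begin{enumerate}[(i)]
\item Some equivalent norm on $Y$ makes $A$ $\xi$-AUS with a power type modulus exactly when $\pp_\xi(A)$ is finite.
\item In that case $\pp_\xi(A)\geqslant1$ and
\begin{align*}
\pp_\xi(A)&=\inf\{p: \text{a renorming of $Y$ makes $A^*$ $w^*$-$\xi$-AUC with power type $p$}\},\\
\pp_\xi(A)'&=\sup\{q: \text{a renorming of $Y$ makes $A$ $\xi$-AUS with power type $q$}\}.
\end{align*}
\end{enumerate}
\end{theorem*}

\begin{corollary*}
If $X$ is a Banach space with $Sz(X)=\omega^{\xi+1}$, the same conclusions hold for the identity of $X$ when the domain and the range are given the same equivalent norm.
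\end{corollary*}

The proof in \cite{C} follows the plan of \cite{GKL}. It establishes upper $\ell_r$ estimates for convex blocks of weakly null trees, builds a separate norm for each value of the argument of the modulus, and sums the duals of these norms. To carry this out for all $\xi$, it uses a hierarchy of special trees, repeated averages along their branches, and stabilization theorems for functions on these trees. The later refinements in \cite{Cflat} and \cite{Cthree} use the same apparatus. For an account of the case $\xi=0$, see \cite[Chapter 6]{BL}.

We need none of these steps, because the norm can be written down at once. If $r_j(y^*)$ is the number of $\omega^\xi$-fold derivations of $B_{Y^*}$ at scale $\ee_j$ which $y^*$ survives, the norm is
\begin{equation}\label{norm}
\tn{y}=\sup_{y^*\in B_{Y^*}}\exp\Bigl(\sum_{j=1}^\infty\delta_jr_j(y^*)\Bigr)\,|y^*(y)|.
\end{equation}
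Its modulus satisfies the following estimate, which we apply with $\delta_j=2^{-jp}$.

\begin{theorem}\label{renorm}
Let $A:X\to Y$ be a non-zero operator with $Sz(A)\leqslant\omega^{\xi+1}$, and put $\ee_j=2^{-j}\|A\|$. Suppose that the numbers $\delta_j\in(0,1]$ satisfy
$$S:=\sum_{j=1}^\infty\delta_j\,Sz_\xi(A,\ee_j/2)<\infty.$$
Then there is a norm on $Y$ with $\|\cdot\|\leqslant\tn{\cdot}\leqslant e^S\|\cdot\|$ such that for all $\sigma>0$,
$$\rho_\xi\bigl(\sigma;A:X\to(Y,\tn{\cdot})\bigr)\leqslant\sup_{j\geqslant1}\bigl(4e^S\sigma\ee_j-\delta_j/4\bigr).$$
\end{theorem}

The idea is as follows. Fix $y$ with $\tn{y}=1$, and consider the functionals which attain the supremum in \eqref{norm} up to a factor $e^{-\delta_j/2}$. This set has empty $\omega^\xi$-th derived set at scale $\ee_j$, since a point of the derived set would gain one unit of rank and push the supremum above $1$. Therefore a weakly null tree of order $\omega^\xi$ has a convex combination on a branch which is $O(\ee_j)$ on the whole set. This last implication is the only combinatorial fact required, and it is proved by the same observation about ranks.

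Several ingredients are borrowed. The derivation we use is a version for nets of Szlenk's original one \cite{Szlenk}. The passage between derived sets and weakly null trees comes from \cite{GKL}, \cite{AJO}, and \cite{Calt}. Lemma \ref{mazur} is a quantitative form of a fact which underlies Causey's computation of the Szlenk index of a convex hull \cite{Chull}, and the counting in our proof of it resembles Littlestone's mistake bound \cite{Littlestone}. Norms assembled from derived sets, including sums over dyadic scales and weights on the Cantor--Bendixson levels of a compact space, go back to Lancien \cite{LancienUKK}. The lower bound $\pp_\xi(A)\geqslant 1$ is obtained, as in \cite{C}, by an argument of Lancien \cite{Lancien}. Proposition \ref{duality} is the easier half of a duality theorem from \cite{CD}. We include proofs of all of the facts that we use. Our contribution is the formula \eqref{norm} and the use of Lemma \ref{rank} in place of stabilization.

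\section{Definitions and background}

Scalars are real or complex, and $A:X\to Y$ is a non-zero bounded operator between Banach spaces. In a dual space, compactness, openness, convergence, and semicontinuity refer to the weak$^*$ topology unless the norm is mentioned.

If $d$ assigns a compact subset $d(K)$ to each compact set $K$, its iterates are defined by $d^0(K)=K$, $d^{\alpha+1}(K)=d(d^\alpha(K))$, and intersection at limit ordinals. Thus $d^{\alpha+\beta}=d^\beta\circ d^\alpha$. The Szlenk derivation $s_\ee$ keeps those points of $K$ all of whose relative neighborhoods have norm diameter greater than $\ee$. The index $Sz(A)$ is the least $\alpha$ such that $s_\ee^\alpha(A^*B_{Y^*})=\varnothing$ for all $\ee>0$. If $Sz(A)\leqslant\omega^{\xi+1}$, then $Sz_\xi(A,\ee)$ is finite by compactness. The maps $s_\ee^\alpha$ preserve inclusions, commute with translations, and satisfy $s^\alpha_{c\ee}(cK)=cs^\alpha_\ee(K)$ for $c>0$. In particular, $\pp_\xi(A)$ does not change when $Y$ is renormed.

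A \emph{tree} $T$ is a non-empty set of finite sequences which is closed under taking initial segments. We write $s\prec t$ if $s$ is a proper initial segment of $t$, and $t^-$ for the immediate predecessor of $t$. The derived trees $T^\alpha$ are obtained by iterating the removal of maximal elements. Vectors will be indexed by the \emph{$B$-tree} $B=T\setminus\{\varnothing\}$, whose order $o(B)$ equals $\alpha$ exactly when $T^\alpha=\{\varnothing\}$. The letters $B$ and $T$ are always related in this way. A collection $(x_t)_{t\in B}$ is \emph{weakly null} if for every $\beta$ and every $t\in T^{\beta+1}$, zero is in the weak closure of $\{x_s:s\in T^\beta,\ s^-=t\}$. We define \emph{$w^*$-null} collections in the same way.

We use the moduli of \cite{C}. The first is
$$\rho_\xi(\sigma;A)=\sup\,\inf\bigl\{\|y+\sigma Ax\|-1:t\in B,\ x\in\co(x_s:\varnothing\prec s\preceq t)\bigr\},$$
where the supremum runs over $y\in B_Y$ and weakly null $(x_t)_{t\in B}\subset B_X$ with $o(B)=\omega^\xi$. The second is
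$$\delta^{w^*}_\xi(\tau;A^*)=\inf\,\sup_{t\in B}\Bigl(\Bigl\|y^*+\sum_{\varnothing\prec s\preceq t}z^*_s\Bigr\|-1\Bigr),$$
where the infimum runs over $y^*\in Y^*$ of norm one and $w^*$-null $(z^*_t)_{t\in B}\subset Y^*$ with $o(B)=\omega^\xi$ and $\|A^*z^*_t\|>\tau$ for all $t\in B$.

The operator $A$ is \emph{$\xi$-AUS} if $\rho_\xi(\sigma;A)=o(\sigma)$ as $\sigma\to0^+$. It is so \emph{with power type} $q\in(1,\infty)$ if $\rho_\xi(\sigma;A)\leqslant C\sigma^q$ on $(0,1]$ for some $C$. Power type $\infty$, as defined in \cite{C}, forces $\rho_\xi(\sigma;A)=0$ for small $\sigma$. Since $\rho_\xi(\sigma;A)\leqslant\|A\|\sigma$, it implies every finite power type, and we need not consider it separately. The adjoint $A^*$ is \emph{$w^*$-$\xi$-AUC with power type} $p$ if $\delta_\xi^{w^*}(\tau;A^*)\geqslant c\tau^p$ on $(0,1]$ for some $c>0$.

It is convenient to have a derivation on $Y^*$ which commutes with finite unions. For a compact $K\subset Y^*$ and $\ee>0$, let $\partial_\ee K$ be the set of those $y^*$ for which $(y^*,0)$ lies in the closure of
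$$\{(z^*,x)\in K\times B_X:|z^*(Ax)|\geqslant\ee\}$$
in the product of the weak$^*$ and the weak topologies. After multiplying by unimodular scalars, this means that there are nets $y^*_\lambda\to y^*$ in $K$ and $x_\lambda\to0$ weakly in $B_X$ with $\re y^*_\lambda(Ax_\lambda)\geqslant\ee$. The set $\partial_\ee K$ is a compact subset of $K$. The definition and transfinite induction give
\begin{equation}\label{rules}
\partial^\alpha_\ee(K\cup L)=\partial^\alpha_\ee K\cup\partial^\alpha_\ee L,\qquad \partial^\alpha_{c\ee}(cK)=c\,\partial^\alpha_\ee K\quad(c>0).
\end{equation}
Also, $\partial_\ee^\alpha K$ increases with $K$ and decreases with $\ee$.

\begin{lemma}\label{compare}
Let $K\subset Y^*$ be compact and let $\ee>0$.
\begin{enumerate}[(i)]
\item If $y^*_\lambda\to y^*$ in $K$ and $\|A^*(y^*_\lambda-y^*)\|>3\ee$ for all $\lambda$, then $y^*\in\partial_\ee K$.
\item For every ordinal $\alpha$, $s^\alpha_{6\ee}(A^*K)\subset A^*(\partial^\alpha_\ee K)\subset s^\alpha_{\ee/2}(A^*K)$.
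\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Put $u^*_\lambda=A^*(y^*_\lambda-y^*)$. A given weak neighborhood of $0$ in $X$ contains the pre-annihilator $F_\perp$ of some finite dimensional $F\subset X^*$ with $A^*y^*\in F$. We claim that eventually $\dist(u^*_\lambda,F)>\ee$. If not, then along a subnet $\|u^*_\lambda-f_\lambda\|\leqslant\ee$, where $f_\lambda\in F$ converges in norm to some $f$. Since $u^*_\lambda\to0$, lower semicontinuity of the norm gives $\|f\|\leqslant\ee$. Then $\limsup\|u^*_\lambda\|\leqslant2\ee$ along this subnet, a contradiction. As $\dist(u^*_\lambda,F)=\|u^*_\lambda|_{F_\perp}\|$, for all large $\lambda$ there is $x\in B_X\cap F_\perp$ with $|y^*_\lambda(Ax)|=|u^*_\lambda(x)|>\ee$.

$(ii)$ Both derivations preserve inclusions, and $A^*$ commutes with intersections of decreasing families of compact sets. So it suffices to treat $\alpha=1$. If $x^*\in s_{6\ee}(A^*K)$, there are $y^*_\lambda\in K$ with $A^*y^*_\lambda\to x^*$ and $\|A^*y^*_\lambda-x^*\|>3\ee$. A cluster point $y^*$ of $(y^*_\lambda)$ satisfies $A^*y^*=x^*$, and it lies in $\partial_\ee K$ by $(i)$. Next, if the nets $(y^*_\lambda)$, $(x_\lambda)$ witness that $y^*\in\partial_\ee K$, then
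$$\liminf\|A^*(y^*_\lambda-y^*)\|\geqslant\liminf\re(y^*_\lambda-y^*)(Ax_\lambda)\geqslant\ee.$$
Hence $A^*y^*\in s_{\ee/2}(A^*K)$.
\end{proof}

\section{Combinatorics}

Suppose that $K\subset Y^*$ is compact and that $\partial_\ee^{\alpha n}K=\varnothing$ for some ordinal $\alpha$ and some $n\in\nn$. The \emph{rank of $\partial_\ee^\alpha$ on $K$} is the function
$$r:K\to\{0,\ldots,n-1\},\qquad r(y^*)=\max\{k:y^*\in\partial_\ee^{\alpha k}K\}.$$
It is upper semicontinuous, since $\{r\geqslant k\}=\partial_\ee^{\alpha k}K$.

\begin{lemma}\label{rank}
With this notation, let $h:K\to[-\infty,\infty)$ be upper semicontinuous with $r+h\leqslant0$. Then $L=\{r+h\geqslant-1/2\}$ is compact and $\partial^\alpha_\ee L=\varnothing$.
\end{lemma}

\begin{proof}
The set $L$ is the union of the compact sets $E_k=\{r\geqslant k\}\cap\{h\geqslant-k-1/2\}$, $0\leqslant k<n$. We have $\partial^\alpha_\ee E_k\subset\{r\geqslant k+1\}\cap E_k$. The latter set is empty, because $r+h\geqslant1/2$ on it. Now apply \eqref{rules}.
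\end{proof}

\begin{lemma}\label{mazur}
Let $(x_t)_{t\in B}\subset B_X$ be weakly null, let $0<\ee<\eta$, and let $K\subset Y^*$ be compact with $\partial_\ee^{\omega^\xi}K=\varnothing$. For every ordinal $\beta$ and every $t\in T^{\beta+\omega^\xi}$, there are $u\in T^\beta$ with $t\prec u$ and $x\in\co(x_s:t\prec s\preceq u)$ such that $|y^*(Ax)|<\eta$ for all $y^*\in K$.
\end{lemma}

\begin{proof}
We induct on $\xi$, for all $K$, $\eta$, $\beta$, and $t$ at once. If $\xi=0$, take a net $(s_\lambda)$ of immediate successors of $t$ in $T^\beta$ with $x_{s_\lambda}\to0$ weakly. If for each $\lambda$ some $y^*_\lambda\in K$ had $|y^*_\lambda(Ax_{s_\lambda})|\geqslant\eta$, a cluster point of $(y^*_\lambda)$ would lie in $\partial_\ee K$. So for some $\lambda$ we may take $u=s_\lambda$ and $x=x_u$.

Let $\xi>0$. By compactness, $\partial_\ee^{\omega^\zeta n}K=\varnothing$ for some $\zeta<\xi$ and $n\in\nn$. Let $r$ be the rank of $\partial_\ee^{\omega^\zeta}$ on $K$, and let $M$ be a bound for $\|A^*y^*\|$ on $K$. Fix $\eta_0>\ee$ and $N\in\nn$ with $\eta_0+nM/N<\eta$. We choose
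$$t=t_0\prec t_1\prec\cdots\prec t_N,\qquad t_i\in T^{\beta+\omega^\zeta(N-i)},\qquad z_i\in\co(x_s:t_{i-1}\prec s\preceq t_i)$$
in such a way that the upper semicontinuous functions
$$m_i(y^*)=\#\{k:1\leqslant k\leqslant i,\ |y^*(Az_k)|\geqslant\eta_0\}$$
satisfy $r+m_i\leqslant n$ on $K$. The requirements hold for $i=0$, since $\omega^\zeta N\leqslant\omega^\xi$ and $m_0=0$.

Suppose that they hold for some $i<N$. By Lemma \ref{rank} with $h=m_i-n$, the set $L=\{r+m_i=n\}$ is compact and $\partial_\ee^{\omega^\zeta}L=\varnothing$. The inductive hypothesis, applied to $L$ and $t_i$, provides $t_{i+1}$ and $z_{i+1}$ with $|y^*(Az_{i+1})|<\eta_0$ for all $y^*\in L$. On $L$ we have $m_{i+1}=m_i$, and off $L$ we have $r+m_i\leqslant n-1$. Therefore $r+m_{i+1}\leqslant n$ on $K$.

Put $u=t_N$ and $x=\frac1N\sum_{i=1}^Nz_i$. Since $m_N\leqslant n$, every $y^*\in K$ satisfies $|y^*(Ax)|\leqslant\eta_0+nM/N<\eta$.
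\end{proof}

The last lemma of this section produces trees from derived sets. It is not needed for Theorem \ref{renorm}.

\begin{lemma}\label{tree}
Let $K\subset Y^*$ be compact, let $\alpha>0$, and let $V$ be an open set containing a point $y^*\in\partial_\ee^\alpha K$. There are a $B$-tree $B$ with $o(B)=\alpha$ and collections $(x_t)_{t\in B}\subset B_X$ and $(y^*_t)_{t\in T}\subset K\cap V$ with $y^*_\varnothing=y^*$ such that
\begin{enumerate}[(i)]
\item $(x_t)_{t\in B}$ is weakly null, and $\re y^*_t(Ax_s)>\ee/2$ whenever $\varnothing\prec s\preceq t$;
\item $(y^*_t-y^*_{t^-})_{t\in B}$ is $w^*$-null, and $\|A^*(y^*_t-y^*_{t^-})\|>\ee/2$ for all $t\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha_0=\alpha$ and $y^*_0=y^*$. Let $T$ consist of all sequences $t=(\alpha_i,y^*_i,x_i)_{i=1}^n$, $n\geqslant0$, such that for $1\leqslant k\leqslant i\leqslant n$,
\begin{gather*}
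\alpha_i<\alpha_{i-1},\qquad y^*_i\in V\cap\partial_\ee^{\alpha_i}K,\qquad x_i\in B_X,\\
\re y^*_i(Ax_k)>\ee/2,\qquad\|A^*(y^*_i-y^*_{i-1})\|>\ee/2.
\end{gather*}
For such a $t$, put $\alpha_t=\alpha_n$, $y^*_t=y^*_n$, and, if $n>0$, $x_t=x_n$.

Let $t\in T$ and $\beta<\alpha_t$. Then $y^*_t\in\partial_\ee(\partial_\ee^\beta K)$, so there are nets $z^*_\lambda\to y^*_t$ in $\partial_\ee^\beta K$ and $v_\lambda\to0$ weakly in $B_X$ with $\re z^*_\lambda(Av_\lambda)\geqslant\ee$. As in Lemma \ref{compare}, $\liminf\|A^*(z^*_\lambda-y^*_t)\|\geqslant\ee$. Eventually $z^*_\lambda$ also lies in $V$ and satisfies the finitely many open conditions $\re z^*_\lambda(Ax_k)>\ee/2$, $k\leqslant n$. Thus $t\cat(\beta,z^*_\lambda,v_\lambda)\in T$ for all large $\lambda$. By induction on $\beta$, it follows that $T^\beta=\{t\in T:\alpha_t\geqslant\beta\}$, and so $o(B)=\alpha$. The same nets show that the two collections are null.
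\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{renorm}]
Let $K=B_{Y^*}$, and let $r_j$ be the rank of $\partial_{\ee_j}^{\omega^\xi}$ on $K$. By Lemma \ref{compare}$(ii)$, $r_j$ is defined and $0\leqslant r_j<Sz_\xi(A,\ee_j/2)$. Hence $f=\sum_j\delta_jr_j$ converges uniformly, $0\leqslant f\leqslant S$, and each function $f-\delta_jr_j$ is upper semicontinuous. As in \eqref{norm}, put
$$\tn{y}=\sup_{y^*\in K}e^{f(y^*)}|y^*(y)|.$$
This is a norm, and $\|\cdot\|\leqslant\tn{\cdot}\leqslant e^S\|\cdot\|$.

Fix $y$ with $\tn{y}\leqslant1$, a weakly null $(x_t)_{t\in B}\subset B_X$ with $o(B)=\omega^\xi$, and $m\in\nn$. The function $g(y^*)=f(y^*)+\log|y^*(y)|$ maps $K$ into $[-\infty,0]$. Put
$$L_0=K,\qquad L_j=\{g\geqslant-\delta_j/2\}\quad(j\geqslant1).$$
For $j\geqslant1$, Lemma \ref{rank} with $r=r_j$ and $h=(g-\delta_jr_j)/\delta_j$ shows that $L_j$ is compact and $\partial_{\ee_j}^{\omega^\xi}L_j=\varnothing$. By \eqref{rules},
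$$\partial_1^{\omega^\xi}\Bigl(\bigcup_{j=1}^m\ee_j^{-1}L_j\Bigr)=\varnothing.$$
Apply Lemma \ref{mazur} to this union, with $\ee=1$, $\eta=2$, $\beta=0$, and $t=\varnothing$. We obtain $u\in B$ and $x\in\co(x_s:\varnothing\prec s\preceq u)$ such that
$$|y^*(Ax)|\leqslant2\ee_j\qquad(y^*\in L_j,\ 0\leqslant j\leqslant m).$$
The case $j=0$ is automatic, since $\ee_0=\|A\|$.

Now let $y^*\in K$ and $\sigma>0$. If $y^*\in L_m$, then
$$e^{f(y^*)}|y^*(y+\sigma Ax)|\leqslant1+2e^S\sigma\ee_m.$$
Otherwise $y^*\in L_{j-1}\setminus L_j$ for some $1\leqslant j\leqslant m$, and
$$e^{f(y^*)}|y^*(y+\sigma Ax)|\leqslant e^{-\delta_j/2}+2e^S\sigma\ee_{j-1}\leqslant1-\delta_j/4+4e^S\sigma\ee_j.$$
Writing $\Phi=\sup_{j\geqslant1}(4e^S\sigma\ee_j-\delta_j/4)$, we have shown that
$$\tn{y+\sigma Ax}-1\leqslant\max\{\Phi,2e^S\sigma\ee_m\}.$$
Since $\delta_j\to0$, we have $\Phi\geqslant0$. As $m$ was arbitrary, the theorem follows.
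\end{proof}

The next three propositions show that the exponent obtained from Theorem \ref{renorm} cannot be improved. In them we assume that $Sz(A)=\omega^{\xi+1}$.

\begin{proposition}\label{one}
We have $\pp_\xi(A)\geqslant1$.
\end{proposition}

\begin{proof}
Let $K=A^*B_{Y^*}$, and choose $\ee>0$ and $x^*\in s_\ee^{\omega^\xi}(K)$. Let $n\geqslant2$. For each $v^*\in(n-1)K$, convexity gives $v^*+K\subset nK$, so $v^*+x^*\in s_\ee^{\omega^\xi}(nK)$. Thus $s_\ee^{\omega^\xi}(nK)\supset x^*+(n-1)K$, and
$$s_\ee^{\omega^\xi n}(nK)\supset x^*+s_\ee^{\omega^\xi(n-1)}((n-1)K).$$
By induction, $s_\ee^{\omega^\xi n}(nK)\neq\varnothing$. This means that $Sz_\xi(A,\ee/n)>n$ for all $n\in\nn$.
\end{proof}

\begin{proposition}\label{duality}
If $A$ is $\xi$-AUS with power type $q\in(1,\infty)$, then $A^*$ is $w^*$-$\xi$-AUC with power type $q'$.
\end{proposition}

\begin{proof}
Fix $C\geqslant1$ with $\rho_\xi(\sigma;A)\leqslant C\sigma^q$ on $(0,1]$, and let $0<\tau\leqslant1$. Let $y^*$ and $(z^*_t)_{t\in B}$ be as in the definition of $\delta_\xi^{w^*}(\tau;A^*)$. Put $y^*_t=y^*+\sum_{\varnothing\prec s\preceq t}z^*_s$ for $t\in T$, and $R=\sup_{t\in B}\|y^*_t\|$. We seek a lower bound for $R$, so we may assume that it is finite. Since $y^*$ is in the closure of $\{y^*_t:t\in B\}$, the set $K=RB_{Y^*}$ contains $y^*_t$ for all $t\in T$. By Lemma \ref{compare}$(i)$ and induction on $\beta$, we have $y^*_t\in\partial_{\tau/3}^\beta K$ whenever $t\in T^\beta$. In particular, $y^*\in\partial_{\tau/3}^{\omega^\xi}K$.

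Given $\theta<1$, choose $y\in B_Y$ with $\re y^*(y)>\theta$, and apply Lemma \ref{tree}$(i)$ with $V=\{v^*:\re v^*(y)>\theta\}$. This gives a weakly null collection in $B_X$ of order $\omega^\xi$ such that, for each convex combination $x$ along a branch, some $v^*\in K$ satisfies $\re v^*(y+\sigma Ax)>\theta+\sigma\tau/6$ for all $\sigma>0$. Letting $\theta\to1$, we get
$$R\bigl(1+\rho_\xi(\sigma;A)\bigr)\geqslant1+\sigma\tau/6.$$
Choose $\sigma\in(0,1]$ with $C\sigma^{q-1}=\tau/12$. Then
$$R\geqslant\frac{1+\sigma\tau/6}{1+\sigma\tau/12}\geqslant1+\frac{\sigma\tau}{13}=1+\frac{\tau^{q'}}{13(12C)^{q'-1}}.\qedhere$$
\end{proof}

\begin{proposition}\label{upper}
If $A^*$ is $w^*$-$\xi$-AUC with power type $p$, then $\pp_\xi(A)\leqslant p$.
\end{proposition}

\begin{proof}
Suppose that $\delta_\xi^{w^*}(\tau;A^*)\geqslant c\tau^p$ on $(0,1]$. Let $K=B_{Y^*}$, $0<\ee\leqslant1$, and $b=1+c(\ee/2)^p$. Given $0\neq y^*\in\partial_\ee^{\omega^\xi}K$, take the collection $(y^*_t)$ of Lemma \ref{tree}$(ii)$ and divide it by $\|y^*\|\leqslant1$. The definition of the modulus then gives $1/\|y^*\|\geqslant b$. So $\partial_\ee^{\omega^\xi}K\subset b^{-1}K$. For $0<a\leqslant1$, \eqref{rules} yields
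$$\partial_\ee^{\omega^\xi}(aK)=a\,\partial_{\ee/a}^{\omega^\xi}K\subset ab^{-1}K.$$
Hence $\partial_\ee^{\omega^\xi n}K\subset b^{-n}K$ for all $n$. If $b^n>\|A\|/\ee$, then $\partial_\ee(b^{-n}K)=\varnothing$, and Lemma \ref{compare}$(ii)$ gives $Sz_\xi(A,6\ee)\leqslant n+1$. Therefore $Sz_\xi(A,6\ee)=O(\ee^{-p}|\log\ee|)$ as $\ee\to0^+$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{one}, $\pp_\xi(A)\geqslant1$. Suppose that $\pp_\xi(A)<p<\infty$. Then $Sz_\xi(A,\ee)=O(\ee^{-p_1})$ for some $p_1<p$, so Theorem \ref{renorm} applies with $\delta_j=2^{-jp}$. For the resulting norm,
$$\rho_\xi(\sigma;A)\leqslant\sup_{u\geqslant0}\bigl(4e^S\|A\|\sigma u-u^p/4\bigr)=C\sigma^{p'},$$
where $C$ does not depend on $\sigma$. So this norm makes $A$ $\xi$-AUS with power type $p'$. By Proposition \ref{duality}, it also makes $A^*$ $w^*$-$\xi$-AUC with power type $p$.

Conversely, recall that $\pp_\xi(A)$ is unchanged by renorming $Y$. If some renorming makes $A^*$ $w^*$-$\xi$-AUC with power type $p$, then $\pp_\xi(A)\leqslant p$ by Proposition \ref{upper}. If some renorming makes $A$ $\xi$-AUS with power type $q\in(1,\infty)$, then $\pp_\xi(A)\leqslant q'$ by Propositions \ref{duality} and \ref{upper}. Together these statements give $(i)$ and $(ii)$.
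\end{proof}

\begin{proof}[Proof of the Main Corollary]
Renorming the domain of an operator changes each of the two moduli by at most a constant factor in its argument, and so preserves power types. We may therefore apply the Main Theorem to $I_X$ and give the domain the same norm as the range.
\end{proof}

\section{Closing remarks}

Other choices of $(\delta_j)$ in Theorem \ref{renorm} are also useful. Multiplying all $\delta_j$ by a small constant makes $S$ small. So the norms in the Main Theorem may be taken $(1+\eta)$-equivalent to the original norm, for any $\eta>0$.

If we know only that $Sz(A)\leqslant\omega^{\xi+1}$, we may take $\delta_j=2^{-j}/Sz_\xi(A,\ee_j/2)$, so that $S=1$. For fixed $J$ and small $\sigma$, the first $J$ terms of the supremum in Theorem \ref{renorm} are negative, and the remaining ones are at most $4e\sigma\ee_J$. Thus the new norm makes $A$ $\xi$-AUS, which recovers the existence theorem of \cite{CD} quoted in the introduction.

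Finally, the supremum in the Main Theorem need not be attained \cite{C}. The operators for which it is attained are characterized in \cite{Cflat} by upper tree estimates. That characterization is a different theorem, and we do not reprove it here.

\end{document}
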